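\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{A short proof of Troncoso's bounds for periodic and tail points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a rational map of degree $d\geq 2$ over a number field $K$, with good reduction outside a finite set of places $S$ that includes the archimedean ones. Troncoso showed that if $\phi$ has three $K$-rational tail points then it has at most $2^{16|S|}+3$ periodic points over $K$, and that if it has four $K$-rational periodic points then it has at most $4\cdot 2^{16|S|}$ tail points over $K$. We give a short proof of this theorem, in the sharper form due to Canci, Troncoso and Vishkautsan. The dynamical step is reduced to the remark that a common zero of $f-zg$ and $g$ is a common zero of $f$ and $g$. The proof stays inside $K$, and the only result it quotes is Evertse's bound for the $S$-unit equation. The same tools give Troncoso's bounds for the numbers of tail points and of preperiodic points in terms of $|S|$ and $d$.
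\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\colon\PP^1\to\PP^1$ be a rational map of degree $d\geq 2$ over a number field $K$, with iterates $\phi^n$. A point $P$ is \emph{periodic} if $\phi^n(P)=P$ for some $n\geq 1$, and \emph{preperiodic} if its forward orbit is finite. The preperiodic points that are not periodic are the \emph{tail points}. We write $\Per(\phi,K)$, $\PrePer(\phi,K)$ and $\Tail(\phi,K)$ for the corresponding subsets of $\PP^1(K)$. A cycle is \emph{critical} if it contains a critical point of $\phi$.

The set $\PrePer(\phi,K)$ is finite by a theorem of Northcott \cite{No}, and Morton and Silverman \cite{MS94} conjectured that its size is bounded in terms of $d$ and $[K:\mathbb{Q}]$. Much more is known if the bound may depend on the number of places of bad reduction. Troncoso \cite[Theorem 1.2]{T} found that, under mild hypotheses, it then need not depend on $d$ at all. The purpose of this paper is to give a simpler proof of his theorem. Throughout we put
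\[
B(s)=3\cdot 7^{4s},\qquad\text{so that } B(s)\leq 2^{16s}\text{ for every } s\geq 1 .
\]

\begin{theorem}\label{main}
Let $S$ be a set of $s$ places of the number field $K$, among them every archimedean place. Suppose that $\phi\in K(z)$ has degree $d\geq2$ and has good reduction at each place not in $S$.
\begin{enumerate}
\item[(a)] If $|\Tail(\phi,K)|\geq 3$, then
\[
|\Per(\phi,K)|\leq B(s)+3\leq 2^{16s}+3 .
\]
\item[(b)] If $|\Per(\phi,K)|\geq 4$, then
\[
|\Tail(\phi,K)|\leq 4B(s)\leq 4\cdot 2^{16s} .
\]
\end{enumerate}
Both parts remain true if the $K$-rational points of critical cycles are added to $\Tail(\phi,K)$.
\end{theorem}

The bounds involving $2^{16s}$ are Troncoso's. The constant $B(s)$ and the last sentence are a later refinement by Canci, Troncoso and Vishkautsan \cite[Theorem 2]{CTV}. The same tools also give bounds that require no supply of rational points.

\begin{theorem}\label{degree}
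For all $K$, $S$ and $\phi$ as in Theorem \ref{main},
\begin{enumerate}
\item[(a)] $|\Per(\phi,K)|\leq B\big(s(d-1)^3\big)+3$,
\item[(b)] $|\Tail(\phi,K)|\leq 4d^6B(s)$.
\end{enumerate}
In particular $|\PrePer(\phi,K)|\leq 5\cdot 2^{16sd^3}+3$.
\end{theorem}

This implies Corollary 1.3 and Theorem 1.4 of \cite{T}, whose proofs there involve dynatomic polynomials, the results of Baker and Kisaka on missing periods, and Thue--Mahler equations. Better growth in $d$, with much larger constants, is known by means of unit equations in more variables \cite{CV,CTV}. We do not treat the supplementary estimate \cite[Theorem 1.5]{T}.

We now compare our argument with the earlier ones. Unit equations were brought into the subject by Narkiewicz \cite{Na}, and Morton and Silverman \cite{MS95} built units from cross-ratios of periodic points. The proofs of Theorem \ref{main} in \cite{T} and \cite{CTV} have two steps, followed by a short count. We keep this plan and the count, which are Troncoso's, and simplify the two steps.

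The first step says that a tail point is $S$-integral with respect to all periodic points but one. Troncoso \cite[Proposition 2.22]{T} removes two linear factors from the pullback of a linear form by Gauss's lemma, and then computes a valuation in two ways. Canci and Vishkautsan \cite[\S2]{CV} treat tails of length one and critical cycles. They show that $\phi$ is a $\pf$-adic isometry on periodic points and play this against contraction near a ramified point. The proof in \cite{CTV}, the shortest we know of, quotes both arguments. We replace both with one observation in the residue field. If $f/g$ fixes $\infty$, then its other fixed points are zeros of $f-zg$ and its finite poles are zeros of $g$. If one of each had the same reduction, then $f$ and $g$ would have a common zero modulo $\pf$, which is what good reduction forbids. No distance has to be estimated.

The second step counts the points that are $S$-integral with respect to three given points. In \cite{T} this is done, following Canci \cite{C}, in global coprime coordinates. These require the finiteness of the class group, a radical extension of $K$, the rank of a group of radicals of $S$-units, and the theorem of Beukers and Schlickewei \cite{BS}. In \cite{CTV} the count is recorded without proof as a form of Evertse's theorem (Three-Point Lemma A), and a more general version (Three-Point Lemma C) is proved with the same radical extension. We prove the general version in a few lines by the classical device of sending the three points to $0,1,\infty$. Coordinates then have to be normalized only at one prime at a time, so ideal classes never appear.

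The paper is organized as follows. Section \ref{prelim} fixes the notation and carries out the two steps. Sections \ref{proofmain} and \ref{proofdegree} deduce Theorems \ref{main} and \ref{degree}. Section \ref{eg} shows by an example that Theorem \ref{main} itself implies an exponential bound for the $S$-unit equation $u+v=1$, so that every proof must quote or reprove a bound of this kind.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

\begin{notation}
We keep $K$, $S$, $s$ and $\phi$ as in Theorem \ref{main}. For a finite place $\pf$ of $K$, we denote by $v_\pf$ its valuation, by $\OO_\pf\subset K$ its local ring and by $k_\pf$ its residue field. A tilde denotes reduction modulo $\pf$. An \emph{$S$-unit} is an element $u\in K^*$ with $v_\pf(u)=0$ for all $\pf\notin S$.
\end{notation}

\begin{definition}
Coordinates $[x:y]$ of a point of $\PP^1(K)$ are \emph{normalized} at $\pf$ if $\min\{v_\pf(x),v_\pf(y)\}=0$. For $P=[x:y]$ and $P'=[x':y']$, both normalized at $\pf$, put
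\[
\delta_\pf(P,P')=v_\pf(xy'-x'y).
\]
Thus $\delta_\pf(P,P')=0$ exactly when $\tilde P\neq\tilde P'$, and $\delta_\pf(P,P')=\infty$ exactly when $P=P'$.
\end{definition}

\begin{definition}
A rational map has \emph{good reduction} at $\pf$ if it can be written as $[F:G]$, where $F,G\in\OO_\pf[X,Y]$ are forms of the same degree and $\tilde F,\tilde G$ have no common zero in $\PP^1(\bar k_\pf)$.
\end{definition}

A composition of two such pairs of forms is again such a pair. Hence good reduction passes to iterates and to conjugates by $\GL_2(\OO_\pf)$. This group preserves $\delta_\pf$. It acts transitively on $\PP^1(K)$, because a normalized coordinate vector is part of a basis of $\OO_\pf^2$.

\begin{definition}
Let $T$ be preperiodic for $\phi$. For all large $n$ the point $\phi^{n!}(T)$ is periodic and its period divides $n!$, so it does not depend on $n$. We denote this periodic point by $T^*$.
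\end{definition}

\subsection{A result from diophantine geometry}

\begin{theorem}[Evertse {\cite[Theorem 1]{E}}]\label{evertse}
For $a,b\in K^*$, the equation $au+bv=1$ has at most $3\cdot 7^{[K:\mathbb{Q}]+2s}$ solutions in $S$-units $u,v$.
\end{theorem}

Since $S$ contains the archimedean places, $[K:\mathbb{Q}]\leq 2s$. So there are at most $B(s)$ solutions.

\subsection{Main propositions}

\begin{proposition}\label{collision}
Let $\psi\in K(z)$ have good reduction at $\pf$. Let $P\neq Q$ be $K$-rational fixed points of $\psi$, and let $T\in\PP^1(K)$ satisfy $\psi(T)=Q$. If $T=Q$, assume that $Q$ is a critical point of $\psi$. Then $\tilde P\neq\tilde T$.
\end{proposition}

\begin{proof}
After conjugating by $\GL_2(\OO_\pf)$ we may assume that $Q=[1:0]$. Write $\psi=[F:G]$ as in the definition of good reduction. Since $Q$ is fixed, $G=YH$ with $H\in\OO_\pf[X,Y]$. The preimages of $Q$, counted with multiplicity, are the zeros of $YH$, and the fixed points are the zeros of $YF-XG=Y(F-XH)$. Hence
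\[
H(T)=0\qquad\text{and}\qquad (F-XH)(P)=0 .
\]
If $\tilde P=\tilde T$, then $\tilde H$ and $\tilde F-X\tilde H$ both vanish at this point. So do $\tilde F$ and $\tilde G$, contrary to good reduction.
\end{proof}

\begin{corollary}\label{integral}
Let $T\in\PP^1(K)$ be a tail point of $\phi$ or a point of a critical cycle. If $P\in\Per(\phi,K)$ and $P\neq T^*$, then $\delta_\pf(P,T)=0$ for all $\pf\notin S$.
\end{corollary}

\begin{proof}
For large $n$ the map $\psi=\phi^{n!}$ fixes $P$ and $Q=T^*$, and sends $T$ to $Q$. If $T$ is a tail point, then $T\neq Q$. Otherwise $T=Q$ is critical for $\psi$ by the chain rule. Now apply Proposition \ref{collision}.
\end{proof}

\begin{proposition}\label{three}
For distinct points $A_1,A_2,A_3\in\PP^1(K)$, the set
\[
I(A_1,A_2,A_3)=\{P\in\PP^1(K):\ \delta_\pf(P,A_1)=\delta_\pf(P,A_2)=\delta_\pf(P,A_3)\text{ for all }\pf\notin S\}
\]
has at most $B(s)$ elements.
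\end{proposition}

\begin{proof}
Call the set $I$. It contains no $A_i$, since $\delta_\pf(A_i,A_j)=\infty$ only for $j=i$. Choose nonzero linear forms $L_i\in K[X,Y]$ vanishing at $A_i$. No two are proportional, so we can scale them to have $L_1+L_2=L_3$. Then $t=L_1/L_3$ is a M\"obius transformation, and $1-t=L_2/L_3$.

Fix $\pf\notin S$. If $A_i=[x_i:y_i]$ is normalized at $\pf$, then $L_i=c_i(y_iX-x_iY)$ with $c_i\in K^*$. At normalized coordinates of a point $P$, the form $L_i$ therefore has valuation $v_\pf(c_i)+\delta_\pf(P,A_i)$. For $P\in I$ this gives
\begin{equation}\label{constant}
v_\pf(t(P))=v_\pf(c_1/c_3),\qquad v_\pf(1-t(P))=v_\pf(c_2/c_3),
\end{equation}
and the right-hand sides do not depend on $P$.

If $I$ is not empty, pick $P_0\in I$ and put $a=t(P_0)$ and $b=1-t(P_0)$. By \eqref{constant}, for each $P\in I$ the numbers $u=t(P)/a$ and $v=(1-t(P))/b$ are $S$-units. They satisfy $au+bv=1$, and $u$ determines $P$. Theorem \ref{evertse} gives $|I|\leq B(s)$.
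\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\mathcal{T}$ be the set of points of $\PP^1(K)$ that are tail points or lie in a critical cycle. It is enough to prove both parts with $\mathcal{T}$ in place of $\Tail(\phi,K)$.

\begin{proof}[Proof of Theorem \ref{main} part (a)]
Take distinct $T_1,T_2,T_3\in\mathcal{T}$. By Corollary \ref{integral}, every point of $\Per(\phi,K)$ other than $T_1^*,T_2^*,T_3^*$ lies in $I(T_1,T_2,T_3)$. Proposition \ref{three} gives $|\Per(\phi,K)|\leq B(s)+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} part (b)]
Take distinct $P_1,\dots,P_4\in\Per(\phi,K)$. For each $T\in\mathcal{T}$, at least three of them differ from $T^*$. By Corollary \ref{integral}, $T$ lies in one of the four sets $I(P_i,P_j,P_k)$ with $i<j<k$. Proposition \ref{three} gives $|\mathcal{T}|\leq 4B(s)$.
\end{proof}

\begin{remark}
The proof needs only \emph{potentially} good reduction outside $S$. Indeed, let $\pf\notin S$, and suppose that $\gamma\phi\gamma^{-1}$ has good reduction at a place $\mathfrak{P}\mid\pf$ of a finite extension $E/K$, where $\gamma\in\PGL_2(E)$. Consider one of the triples $A_1,A_2,A_3$ used above and the points $P$ counted with it. The proof of Corollary \ref{integral} gives $\delta_{\mathfrak{P}}(\gamma P,\gamma A_i)=0$. The computation \eqref{constant}, applied to $t\circ\gamma^{-1}$ at the points $\gamma P$, shows that $v_{\mathfrak{P}}(t(P))$ and $v_{\mathfrak{P}}(1-t(P))$ do not depend on $P$. So $u,v\in K$ are still units at $\pf$, and the count is unchanged.
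\end{remark}

\section{Proof of Theorem \ref{degree}}\label{proofdegree}

For part (a) we enlarge the field, as in \cite[\S3]{T}. For part (b) we apply to an iterate of $\phi$ the argument given for fixed points in \cite[Lemma 5.1]{CTV}. The identity \eqref{orbit} on which it rests is due to Canci and Paladino \cite[Lemma 4.1]{CP}, and we include its proof.

\begin{proof}[Proof of Theorem \ref{degree} part (a)]
We may assume that there are distinct $Q_1,Q_2,Q_3\in\Per(\phi,K)$. The fibre of $\phi$ over $\phi(Q_i)$ is defined by a binary form of degree $d$ over $K$. Divide this form by a linear form over $K$ vanishing at $Q_i$, and let $T_i\in\PP^1(\bar K)$ be a zero of the quotient. Since $\phi$ is injective on periodic points, the $T_i$ have distinct images, and each $T_i$ is either a tail point or equal to $Q_i$. In the latter case $Q_i$ is critical.

The field $E=K(T_1,T_2,T_3)$ has degree at most $(d-1)^3$ over $K$. It has at most $s(d-1)^3$ places above $S$, and $\phi$ has good reduction at all its other places. Now apply Theorem \ref{main}(a), in the form that includes critical cycles, over $E$.
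\end{proof}

\begin{proof}[Proof of Theorem \ref{degree} part (b)]
By Theorem \ref{main}(b) we may assume that $|\Per(\phi,K)|\leq 3$. Then $\psi=\phi^e$ fixes $\Per(\phi,K)$ pointwise for some $e\in\{1,2,3\}$. Since $\deg\psi^2\leq d^6$, the set
\[
Z=\{A\in\PP^1(K):\ \psi^2(A)\in\Per(\phi,K)\}
\]
has at most $3d^6$ elements.

Let $T\in\Tail(\phi,K)\setminus Z$, and let $A$ be the first point of its $\psi$-orbit that lies in $Z$. Then $Q=\psi^2(A)$ is fixed by $\psi$ and $\psi(A)$ is not periodic, so $A$, $\psi(A)$ and $Q$ are distinct. We claim that
\begin{equation}\label{orbit}
\delta_\pf(T,\psi^j(T))=\delta_\pf(T,Q)\qquad\text{for all } j\geq1 \text{ and } \pf\notin S .
\end{equation}
Fix $m\geq 1$, and write $P\equiv P'$ if $\delta_\pf(P,P')\geq m$. This means that normalized coordinate vectors of $P$ and $P'$ agree modulo $\pf^m$ up to a unit factor. So $\equiv$ is an equivalence relation. It is respected by $\psi$, which is given by integral forms that take normalized vectors to normalized vectors. If $T\equiv Q$, then $\psi^j(T)\equiv Q\equiv T$. Conversely, if $T\equiv\psi^j(T)$, then $T\equiv\psi^{jl}(T)$ for all $l\geq 1$, and so $T\equiv Q$. Since $m$ is arbitrary, \eqref{orbit} follows.

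By \eqref{orbit}, $T\in I(A,\psi(A),\psi^2(A))$. By Proposition \ref{three}, each $A\in Z$ thus arises from at most $B(s)$ points $T$. Hence
\[
|\Tail(\phi,K)|\leq 3d^6\big(1+B(s)\big)\leq 4d^6B(s). \qedhere
\]
\end{proof}

The last assertion of Theorem \ref{degree} follows by adding the two bounds, because $B(s(d-1)^3)$ and $d^6B(s)$ are both at most $2^{16sd^3}$.

\section{An example}\label{eg}

The examples in \cite[\S5]{T} show that the numbers three and four in the hypotheses of Theorem \ref{main} cannot be lowered. The following one shows that the theorem cannot be separated from the unit equation.

\begin{example}
Let $x_1,\dots,x_n\in K$, with $n\geq2$, be distinct numbers such that all $x_i$ and $1-x_i$ are $S$-units. Put
\[
f(z)=\prod_{i=1}^n(z-x_i),\qquad
g(z)=z(z-1)+f(z)\left(\frac{f(1)}{1-x_1}\,z+\frac{f(0)}{x_1}\,(z-1)\right),\qquad
\phi=x_1+\frac{f^2}{g}.
\]
The coefficients of $f$ and $g$ are integral at every $\pf\notin S$. The polynomial $f^2$ is monic of degree $2n>\deg g$, and $g(x_i)=x_i(x_i-1)$ is an $S$-unit for every $i$. Hence $\phi$ has degree $2n$, fixes $\infty$, and has good reduction outside $S$.

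From $g(0)=-f(0)^2/x_1$ and $g(1)=f(1)^2/(1-x_1)$ we get $\phi(0)=0$ and $\phi(1)=1$. Moreover $\phi(x_i)=x_1$ for all $i$. So $0,1,\infty,x_1$ are four fixed points, and $x_2,\dots,x_n$ are tail points. Consequently, if Theorem \ref{main}(b) holds with a bound $M(s)$, then $u+v=1$ has at most $M(s)+1$ solutions in $S$-units.
\end{example}

\end{document}
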